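\documentclass[12pt,a4paper,oneside]{article}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=1.8em}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hin}{\mathcal H^{\rm in}}
\newcommand{\Hout}{\mathcal H^{\rm out}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Covariant detection times are maximally nonlocal\\ in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consistent, covariant observables of detection time are known to lie outside
the local algebras of quantum field theory. We show that their nonlocality is
as large as possible. A unitary operation at an arbitrarily large spacelike
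distance can make the detection probability arbitrarily small, and no local or
almost local observable approximates the effects better than a multiple of the
identity. We prove this for the free electromagnetic field and for
asymptotically complete massive theories, with or without interaction. For the
detection of a single massive particle, the suppression does not require
asymptotic completeness. The result is the endpoint of a sharp trade-off:
signalling is reduced only to the extent that covariance or consistency is
violated.
\end{abstract}

\vspace{0.6cm}

When a detector clicks, the time of the click is part of the outcome. Such
outcomes are commonly described by positive operator-valued measures (POVMs)
that are covariant under time translations \cite{Kijowski,Werner,BF,QTP}.
Anastopoulos and Savvidou recently proved that in quantum field theory (QFT)
the nonzero effects of such a POVM belong to no local algebra \cite{AS}. Their
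theorem does not say how large the nonlocality is. It allows effects that are
local up to rapidly decreasing tails, the usual model of a particle detector
\cite{Haag,AH}, and it leaves the question of non-signalling open.

Here we show that the nonlocality does not decrease with distance at all. An
agent at any spacelike distance from the record can suppress the click almost
with certainty. Covariant detection times therefore violate non-signalling by
the largest amount that their detection probabilities permit.

The closest earlier result is due to Giannitrapani \cite{Gianni}. For POVMs
on the whole of spacetime, he excluded even norm limits of local operators, by
repeating an event at a large spacelike distance and using the cluster
property. That argument is unavailable for a detector at a fixed position,
whose exclusive outcomes are separated in time. We adopt his idea of repeating
an event, and we carry it out in a timelike direction by means of scattering
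theory. In the opposite direction, Simmons \cite{Simmons}, following Moretti
\cite{Moretti}, constructed local detection-time POVMs by giving up the
consistency condition of Ref.~\cite{AS}. Our bound applies without that
condition, and it determines the price of such constructions.

We work in four-dimensional Minkowski spacetime, with a net of von Neumann
algebras $\mathcal A(O)$ on a Hilbert space $\mathcal H$, indexed by bounded
open regions. We assume isotony, microcausality, translation covariance,
positive energy, and a unique vacuum $\Omega$, which is cyclic for the local
operators \cite{Haag}. The norm closure $\mathfrak A$ of the local operators
is the {\em quasi-local algebra}. It acts irreducibly, and it contains all
almost local operators. We write $U(t)=e^{iHt}$ and
$\alpha_t(A)=U(t)AU(t)^\dagger$.

For each recording duration $T>0$, let $\Pi_T$ be a POVM on $(0,T]$ with
$\Pi_T((0,T])\leq I$. The conditions of Ref.~\cite{AS} are consistency and
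covariance,
\begin{equation}
\Pi_{T'}(\Delta)=\Pi_T(\Delta)\quad (T'\geq T),\qquad
\Pi_{T+s}(\Delta+s)=\alpha_s(\Pi_T(\Delta))\quad (s\geq0), \label{cc}
\end{equation}
for Borel sets $\Delta\subset(0,T]$. We impose neither. Instead, we fix an
effect $E=\Pi_T(\Delta)$, and we measure their joint failure by the
{\em defect}
\begin{equation}
\eta=\liminf_{s\to\infty}\,\limsup_{T'\to\infty}\,
\big\|\Pi_{T'}(\Delta+s)-\alpha_s(E)\big\|. \label{defect}
\end{equation}
Equation (\ref{cc}) implies $\eta=0$.

Let $O_r$ be the double cone $|x^0|+|\bx|<r$. For large $r$ it contains the
detector throughout the recording interval, with any desired margin. We call
an operator {\em $r$-remote} if it belongs to $\mathcal A(O)$ for a bounded
region $O$ spacelike to $O_r$. The $r$-remote operators form a $*$-algebra,
whose commutant $\mathcal B_r$ contains $\mathcal A(O_r)$. The algebras
$\mathcal B_r$ increase with $r$, and
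$\alpha_t(\mathcal B_r)\subset\mathcal B_{r+|t|}$. The quantity
\begin{equation}
d_r(\xi,\zeta)=\sup_{A\in\mathcal B_r,\ \|A\|\leq1}
\big|\langle\xi|A|\xi\rangle-\langle\zeta|A|\zeta\rangle\big|
\end{equation}
measures how well two vectors can be distinguished near the detector.

We call a unit vector $\psi$ {\em repeatable} if, for all $r,\delta>0$, every
positive integer $n$ and every unbounded set $S\subset(0,\infty)$, there are
distinct times $t_1,\ldots,t_n\in S$ and a unit vector $\Psi$ with
\begin{equation}
d_r\big(U(-t_k)\Psi,\psi\big)<\delta,\qquad k=1,\ldots,n. \label{repeat}
\end{equation}
The single state $\Psi$ thus presents the detector with the same local
situation $n$ times.

\begin{theorem}\label{veto}
Let $\psi$ be repeatable. For all $r,\epsilon>0$ there is an $r$-remote
unitary $V$ such that
$$
\langle V\psi|E|V\psi\rangle<\eta+\epsilon .
$$
\end{theorem}
\begin{proof}
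Fix $\delta>0$ and $n$. By Eq.~(\ref{defect}), there is an unbounded set $S$,
with points more than $T$ apart, such that for each $s\in S$ the norm in
Eq.~(\ref{defect}) is below $\eta+\delta$ for all large $T'$. For distinct
$t_1,\ldots,t_n\in S$ the sets $\Delta+t_k$ are disjoint, so
$\sum_k\Pi_{T'}(\Delta+t_k)\leq I$. Taking $T'$ large, we obtain
\begin{equation}
\frac1n\sum_{k=1}^n\alpha_{t_k}(E)\leq
\Big(\frac1n+\eta+\delta\Big)I. \label{average}
\end{equation}
Choose the $t_k$ and $\Psi$ as in Eq.~(\ref{repeat}). For at least one $k$,
the vector $\xi=U(-t_k)\Psi$ satisfies
$$
\langle\xi|E|\xi\rangle\leq\frac1n+\eta+\delta,\qquad d_r(\xi,\psi)<\delta .
$$

It remains to produce $\xi$ from $\psi$ by a remote unitary, which is a form of
Uhlmann's theorem \cite{Uhlmann}. In the standard representation of a von
Neumann algebra, any two normal states $\varphi_1,\varphi_2$ are represented by
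vectors whose squared distance is at most $\|\varphi_1-\varphi_2\|$
\cite{Haagerup}. Hence the restrictions of $\xi$ and $\psi$ to $\mathcal B_r$
are represented by unit vectors with $\|\xi_0-\psi_0\|^2<\delta$. The maps
$W_\xi:A\xi_0\mapsto A\xi$ and $W_\psi:A\psi_0\mapsto A\psi$, with
$A\in\mathcal B_r$, extend to partial isometries that intertwine the two
representations. Therefore $K=W_\xi W_\psi^\dagger$ is a contraction in the
commutant $\mathcal B_r'$, and
$$
\operatorname{Re}\langle\xi|K|\psi\rangle
=\operatorname{Re}\langle\xi_0|\psi_0\rangle>1-\delta/2 .
$$
The unit ball of $\mathcal B_r'$ is the closed convex hull of its unitaries
(the Russo--Dye theorem), so some unitary $e^{iX}$, with
$X=X^\dagger\in\mathcal B_r'$, satisfies the same strict inequality. By
Kaplansky's density theorem, $X$ is the strong limit of a bounded net of
self-adjoint $r$-remote operators, whose exponentials are $r$-remote. Hence the
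inequality also holds for an $r$-remote unitary $V$. Then
$\|V\psi-\xi\|^2<\delta$, and
$\langle V\psi|E|V\psi\rangle\leq 1/n+\eta+\delta+2\sqrt\delta$. The claim
follows for large $n$ and small $\delta$.
\end{proof}

To apply this result we must find repeatable states. We call a theory
{\em massive} if $H\geq\mu>0$ on the orthogonal complement of $\Omega$, and the
energy-momentum spectrum contains one or more isolated mass shells.
Haag--Ruelle theory \cite{HR,Haag} then provides subspaces $\Hin$ and $\Hout$
of incoming and outgoing scattering states. Both contain the one-particle
states of these shells. The theory is {\em asymptotically complete} if
$\Hin=\Hout=\mathcal H$.

\begin{theorem}\label{rep}
In a massive theory, every unit vector in $\Hin\cap\Hout$ is repeatable. This
includes all one-particle states, and all states if the theory is
asymptotically complete. For the free electromagnetic field, every unit vector
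is repeatable.
\end{theorem}

The proof is given in the Appendix. In a massive theory, the particles that
leave one event must cross those that approach the next. If the events are a
time $t$ apart, at least one of the two groups has amplitude of order
$t^{-3/2}$ at each intermediate moment. Their total interaction is then of
order $t^{-1/2}$, however strong the coupling.

Define the {\em signalling strength}
\begin{equation}
\sigma(E)=\inf_{r>0}\,\sup_V\|V^\dagger EV-E\|,
\end{equation}
where $V$ ranges over the $r$-remote unitaries. It is the largest change in the
probability of the record that can be caused from arbitrarily far away.

\begin{corollary}\label{main}
Let $p$ be the supremum of $\langle\psi|E|\psi\rangle$ over repeatable states.
Then
\begin{equation}
p-\eta\;\leq\;\sigma(E)\;\leq\;2\dist(E,\mathfrak A)\;\leq\;\|E\|. \label{chain}
\end{equation}
In an asymptotically complete massive theory, and for the free electromagnetic
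field,
\begin{equation}
\sigma(E)+\eta\geq\|E\|. \label{tradeoff}
\end{equation}
In these theories, every effect of a consistent, covariant detection-time POVM
satisfies
\begin{equation}
\sigma(E)=\|E\|,\qquad \dist(E,\mathfrak A)=\tfrac12\|E\|. \label{maximal}
\end{equation}
\end{corollary}
\begin{proof}
The first inequality in Eq.~(\ref{chain}) follows from Theorem~\ref{veto}. An
operator $A\in\mathcal A(O_r)$ commutes with every $r$-remote $V$, so
$\|V^\dagger EV-E\|\leq2\|E-A\|$. This gives the second. The third follows from
$\|E-\frac12\|E\|I\|\leq\frac12\|E\|$. In the stated theories $p=\|E\|$, by
Theorem~\ref{rep}.
\end{proof}

Suppose that a consistent, covariant detector registers a given one-particle
state during $(0,T]$ with probability $0.9$. In any massive theory, a distant
agent can lower this probability below $0.01$, and the receiver need only note
whether a click occurred. The Reeh--Schlieder argument of Ref.~\cite{AS},
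applied to $\mathcal B_r$, shows only that some remote unitary changes $E$ by
some nonzero amount. Equation (\ref{maximal}) fixes that amount. It also shows
that the best quasi-local approximation to $E$ is no better than a coin toss
that ignores the field.

Unlike the theorem of Ref.~\cite{AS}, these sharp statements use the particle
content of the theory. Part of the conclusion survives without it: if
$\mathfrak A$ is simple and admits a thermal equilibrium state, no nonzero
effect with $\eta=0$ is quasi-local. We prove this in the Appendix, where we
also treat the weakened forms of Eq.~(\ref{cc}) considered in Ref.~\cite{AS}.

Known constructions show where the signal comes from, and that the bound
(\ref{tradeoff}) cannot be improved.

\begin{enumerate}

\item Let $F$ be a covariant arrival-time POVM on $\mathbb R$ for one free
massive particle \cite{Werner,QTP}. Second quantization $\Gamma$ extends it to
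a counting observable on Fock space \cite{KRW}, whose first arrival is
described by
$$
\Pi((a,b])=\Gamma\big(I-F((-\infty,a])\big)-\Gamma\big(I-F((-\infty,b])\big).
$$
This POVM satisfies Eq.~(\ref{cc}), because the count starts in the infinite
past. A particle that is far away and receding at $t=0$ can thus be counted as
having arrived already, and it blocks later clicks. Theorem~\ref{veto} shows
that no other consistent, covariant extension of $F$ avoids the suppression.

\item Brunetti and Fredenhagen \cite{BF} normalize the time integrals of a
positive operator over the whole real line. Extended by zero to the excluded
states, their POVM has $\eta=0$. Corollary~\ref{main} applies even if the
original operator is strictly local. Simmons \cite{Simmons} normalizes over the
finite recording interval and obtains local effects, for which $\sigma(E)=0$.
Whenever Eq.~(\ref{tradeoff}) applies, his POVMs must have $\eta\geq\|E\|$.
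Their departure from Eq.~(\ref{cc}) is as large as the effect itself.

\item Let $G$ be a local effect, and measure $G_k=\alpha_{k\tau}(G)$ for
$k=1,2,\ldots$ until the first click. With $K_k=(I-G_k)^{1/2}$, this standard
procedure gives
$$
\Pi(\{k\tau\})=K_1\cdots K_{k-1}\,G_k\,K_{k-1}\cdots K_1 .
$$
The POVM is consistent and local. For $\Delta=(0,\tau]$ we have $E=G_1$,
$\sigma(E)=0$ and $\eta\leq\|E\|$, so Eq.~(\ref{tradeoff}) is an equality.
Intermediate cases are attained by $\lambda\Pi^{(0)}+(1-\lambda)\nu I$, where
$\Pi^{(0)}$ satisfies Eq.~(\ref{cc}), $\nu$ is a probability measure on
$(0,\infty)$, and $0\leq\lambda\leq1$. For these,
$\sigma(E)=\lambda\|\Pi^{(0)}(\Delta)\|$ and $\eta=(1-\lambda)\nu(\Delta)$,
whose sum is $\|E\|$.

\end{enumerate}

These results bear on the programme proposed in Ref.~\cite{AS}, which is to
accept nonlocal effects and establish non-signalling for their probabilities by
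other means. In the theories of Eq.~(\ref{tradeoff}), this cannot be done for a
nonzero POVM that obeys Eq.~(\ref{cc}) on the full state space, if local
unitaries are admissible operations. The approximate non-signalling bounds
available for almost local operators \cite{FL} do not help, because the effects
are not almost local.

We do not conclude that real detectors signal. A causal detector must violate
Eq.~(\ref{cc}), and the third example shows how. The operator $U(s)$ evolves
the field in the absence of the detector, whereas a first click at time $s$
presupposes that the active detector stayed silent until then. Covariant POVMs
can still be accurate on a restricted set of preparations, such as one-particle
wave packets. Covariant counting rates, whose outcomes at different times are
not exclusive, also lie outside our result.

Two limitations remain. As in Ref.~\cite{AS}, arbitrarily long recording
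durations must be allowed, and we give no explicit bound on the times $t_k$.
Moreover, we have not established repeatability for charged particles or for
interacting massless ones. For these we have only the qualitative result based
on thermal states.

\appendix

\section{Establishing repeatability}

We first reduce Theorem~\ref{rep} to three asymptotic properties, and then we
verify them. For the electromagnetic field we set $\Hin=\Hout=\mathcal H$.

\paragraph{Three asymptotic properties.}
Let $\psi\in\Hin$ and $\Phi,\chi\in\Hout$ be unit vectors, and let $L,M$ be
local operators. The properties concern the limit $t\to+\infty$.
\begin{enumerate}[label=(\alph*)]
\item $d_r(U(t)\psi,\Omega)\to0$ and $d_r(U(-t)\Phi,\Omega)\to0$, for every $r$.
\item $\limsup\|LU(t)\psi-\alpha_t(M)\Phi\|\leq\|L\Omega-\Phi\|+\|M\Omega-\psi\|$.
\item $\limsup\dist(\alpha_t(M)\Phi,\Hout)\leq\|M\Omega-\chi\|$.
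\end{enumerate}
We have $d_r(\xi,\zeta)\leq(\|\xi\|+\|\zeta\|)\|\xi-\zeta\|$. All expressions
are therefore continuous in $\psi,\Phi,\chi$, uniformly in $t$, and it suffices
to verify (a)--(c) for dense sets of unit vectors. Property (a) implies
\begin{equation}
\|XU(t)\psi\|\to\|X\Omega\|,\qquad \|\alpha_t(X)\Phi\|\to\|X\Omega\|,
\qquad X\in\mathfrak A, \label{norms}
\end{equation}
first for local $X$ and then by norm approximation.

\paragraph{Adding one event at a time.}
Assume (a)--(c). Let $\psi\in\Hin\cap\Hout$ and $\Phi\in\Hout$ be unit vectors,
and fix $r>0$ and $0<\gamma<1/2$. We claim that for every sufficiently large
$t$ there is a unit vector $\Psi\in\Hout$ with
\begin{equation}
d_r(\Psi,\Phi)<20\gamma,\qquad d_r(U(-t)\Psi,\psi)<20\gamma. \label{step}
\end{equation}
Choose local $L,M$ with $\|L\Omega-\Phi\|<\gamma$ and
$\|M\Omega-\psi\|<\gamma$, and put $\xi_t=LU(t)\psi$ and
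$\zeta_t=\alpha_t(M)\Phi$. For some $r'$, both $L^\dagger\mathcal B_rL$ and
$M^\dagger\mathcal B_rM$ lie in $\mathcal B_{r'}$. Hence (a) gives
$d_r(\xi_t,L\Omega)\to0$ and $d_r(U(-t)\zeta_t,M\Omega)\to0$.

For large $t$, these two distances are below $\gamma$, and the norms of
$\xi_t$ and $\zeta_t$ are within $\gamma$ of $1$. Also,
$\|\xi_t-\zeta_t\|<2\gamma$ by (b), and $\zeta_t$ lies within $\gamma$ of a
vector in $\Hout$ by (c) with $\chi=\psi$. Normalizing that vector gives
$\Psi\in\Hout$ with $\|\Psi-\zeta_t\|<3\gamma$ and $\|\Psi-\xi_t\|<5\gamma$.
Then
$$
d_r(\Psi,\Phi)\leq d_r(\Psi,\xi_t)+d_r(\xi_t,L\Omega)+d_r(L\Omega,\Phi)
<15\gamma+\gamma+3\gamma .
$$
The second inequality in Eq.~(\ref{step}) follows in the same way from
$\zeta_t$.

Now let $r,\delta,n,S$ be given, with $\delta<1$. Start from $\Psi_0=\Omega$
and $t_0=0$. At step $k$, apply Eq.~(\ref{step}) with $\Phi=\Psi_{k-1}$, radius
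$r+t_{k-1}$ and $20\gamma=\delta/n$. This yields a time $t_k\in S$, with
$t_k>t_{k-1}$, and a vector $\Psi_k$. For $j<k$ we have
$\alpha_{t_j}(\mathcal B_r)\subset\mathcal B_{r+t_{k-1}}$, so
$$
d_r(U(-t_j)\Psi_n,\psi)\leq d_r(U(-t_j)\Psi_j,\psi)
+\sum_{k>j}d_{r+t_{k-1}}(\Psi_k,\Psi_{k-1})<\delta .
$$
Thus $\psi$ is repeatable.

\paragraph{Creation operators.}
Consider a massive theory. We use the standard Haag--Ruelle operators; see, for
example, Ref.~\cite{DG}. Write $A(x)$ for the spacetime translate of $A$, and
$P_e$ for the spectral projection of $H$ on $(-\infty,e]$. Let
$B=\int d^4x\,h(x)A(x)$, with $A$ local. The function
$\int d^4x\,h(x)e^{iq\cdot x}$ is taken to be smooth, with compact support that
lies in $q^0>\mu/2$ and meets the spectrum only in one isolated shell, of mass
$m$. Then, for some $e_0$ and all $e$,
\begin{equation}
BP_e=P_{e+e_0}BP_e,\qquad B^\dagger P_e=P_{e-\mu/2}B^\dagger P_e .
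\label{transfer}
\end{equation}
The map $x\mapsto B(x)$ is smooth in norm, and the time derivative $\dot B$ is
of the same type as $B$. Moreover, $B$ is almost local: it can be approximated
in $\mathcal A(O_R)$ with an error that decreases faster than any power of $R$.
Hence equal-time commutators of such operators and their adjoints decrease
faster than any power of the distance.

For $g\in C_c^\infty(\mathbb R^3)$, define
$$
f(s,\bx)=\int d^3p\,g(\bp)\,e^{i\bp\cdot\bx-is\sqrt{\bp^2+m^2}},\qquad
B_s(f)=\int d^3x\,f(s,\bx)B(s,\bx)\in\mathfrak A .
$$
The vector $B_s(f)\Omega=(2\pi)^3g(\mathbf P)B\Omega$ does not depend on $s$,
and such vectors span a dense subspace of the one-particle space. The norm
$\|f(s,\cdot)\|_2$ is constant, and stationary phase gives \cite{RS}
\begin{equation}
\|f(s,\cdot)\|_\infty\leq c\,w(s),\qquad w(s):=(1+|s|)^{-3/2}. \label{decay}
\end{equation}
We also use the delayed packets $f^t(s,\bx)=f(s-t,\bx)$, for which
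$B_s(f^t)=\alpha_t(B_{s-t}(f))$. Constants $c$ may depend on $B$, $f$, $e$ and
$r$, but never on the time variables.

\paragraph{Bounds at finite energy.}
The following argument is due to Buchholz \cite{Buchholz}. We include it
because we need its uniformity. Let $X$ be a bounded operator with
$X^\dagger P_e=P_{e-\mu/2}X^\dagger P_e$ for all $e$, and put
$b(e)=\|XP_e\|^2$. Then
$\|X^\dagger P_e\|^2\leq\|P_{e-\mu/2}X^\dagger\|^2=b(e-\mu/2)$, so
$$
b(e)\leq b(e-\mu/2)+\|[X^\dagger,X]\| .
$$
Since $b(e)=0$ for $e<0$, both $\|XP_e\|^2$ and $\|X^\dagger P_e\|^2$ are at
most $(1+2e/\mu)\|[X^\dagger,X]\|$ for $e\geq0$. Take
$X=\int d^3x\,v(\bx)G(s,\bx)$, where $G$ obeys the second relation in
Eq.~(\ref{transfer}). Young's inequality bounds $\|[X^\dagger,X]\|$ by
$\kappa(G)\|v\|_2^2$, and therefore
\begin{equation}
\|XP_e\|,\ \|X^\dagger P_e\|\leq c\,\kappa(G)^{1/2}\|v\|_2,\qquad
\kappa(G):=\int d^3x\,\|[G^\dagger,G(0,\bx)]\| , \label{energy}
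\end{equation}
with $c$ independent of $G$ and $v$. With $G=B$, Eqs.~(\ref{transfer}) and
(\ref{energy}) show that any fixed product of operators $B_s(f^t)$ and their
adjoints is bounded on $P_e\mathcal H$, uniformly in $s$ and $t$.

Next, put $G_{\by}=[B,B'(0,\by)]$, so that
$$
[B_s(f^a),B'_s(f'^{\,b})]=\int d^3y\int d^3x\,
f^a(s,\bx)f'^{\,b}(s,\bx+\by)\,G_{\by}(s,\bx).
$$
The function $\kappa(G_{\by})$ decreases faster than any power of $|\by|$. To
see this, bound its integrand by $2\|G_{\by}\|^2$ for $|\bx|\leq2|\by|$. For
$|\bx|>2|\by|$, the points $0,\by$ are at least $|\bx|/2$ away from
$\bx,\bx+\by$, and almost locality applies. We now use Eq.~(\ref{energy}) for
each $\by$, with
$\|v\|_2\leq\|f^a(s,\cdot)\|_\infty\|f'^{\,b}(s,\cdot)\|_2$, and obtain
\begin{equation}
\big\|[B_s(f^a),B'_s(f'^{\,b})]P_e\big\|\leq c\,w(s-a), \label{comm}
\end{equation}
for all $s,a,b$.

\paragraph{Two groups of particles.}
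Let $C_s$ and $D_s$ be polynomials in operators $B_s(f)$, with constant terms
allowed. Let $D_s^t=\alpha_t(D_{s-t})$ be the polynomial with delayed packets.
Then
\begin{equation}
\Big\|\frac{d}{ds}C_sD^t_s\Omega\Big\|\leq c\,[w(s)+w(s-t)],\qquad
\|[C_s,D^t_s]\Omega\|\leq c\,w(s). \label{cook}
\end{equation}
Indeed, the derivative of a factor is
$\dot B_s(f^a)+B_s(\partial_sf^a)$, with $a=0$ or $a=t$, and it annihilates
$\Omega$. Commuting it to the right leaves finitely many terms. Each contains
one commutator of the form (\ref{comm}), and its other factors are uniformly
bounded on the vectors on which they act. The second bound follows by expanding
$[C_s,D_s^t]$ into such terms.

As $w$ is integrable, the limits of $C_s\Omega$ for $s\to\mp\infty$ exist. The
spaces $\Hin$ and $\Hout$ are the closures of the two linear spaces of such
limits.

\paragraph{Proof of (a).}
This is a uniform version of the relaxation to the vacuum found by Araki and
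Haag \cite{AH}. Let $A\in\mathcal B_r$ with $\|A\|\leq1$. For
$|\bx|>2(r+|u|)$, the operator $B(0,\bx)$ lies within $c(1+|\bx|)^{-4}$ of an
$(r+|u|)$-remote operator, which commutes with $\alpha_u(A)$. Hence
$\int d^3x\,\|[\alpha_u(A),B(0,\bx)]\|\leq c(1+|u|)^3$, and
Eq.~(\ref{decay}) gives
\begin{equation}
\|[\alpha_u(A),B_0(f^t)]\|\leq c\,(1+|u|)^3\,w(t). \label{loc}
\end{equation}
The same holds for $B_0(f^t)^\dagger$.

Put $Z=D^t_0$. The expression $\langle\Omega|Z^\dagger[A,Z]|\Omega\rangle$ is a
finite sum of matrix elements of commutators (\ref{loc}) between vectors of
uniformly bounded norm. Thus
$$
\langle Z\Omega|A|Z\Omega\rangle
=\langle\Omega|Z^\dagger ZA|\Omega\rangle+O(w(t)).
$$
The vector $Z^\dagger Z\Omega$ lies in $P_e\mathcal H$, for some $e>\mu$
independent of $t$. Choose a Schwartz function $k$ such that
$\int du\,k(u)e^{iuq}$ equals $1$ for $q\in[\mu,e]$ and vanishes for
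$q\leq\mu/2$. Set $A_k=\int du\,k(u)\alpha_u(A)$. Positivity of the energy and
the mass gap give
$$
A_k^\dagger\Omega=0,\qquad
P_eA\Omega=\langle\Omega|A|\Omega\rangle\Omega+P_eA_k\Omega .
$$
Consequently,
$$
\langle\Omega|Z^\dagger ZA|\Omega\rangle
=\|Z\Omega\|^2\langle\Omega|A|\Omega\rangle
+\langle\Omega|[Z^\dagger Z,A_k]|\Omega\rangle .
$$
The last term is $O(w(t))$, again by Eq.~(\ref{loc}), and all the estimates are
uniform in $A$. Finally, $Z\Omega=U(t)D_{-t}\Omega$. The vector $D_{-t}\Omega$
tends to an incoming state as $t\to+\infty$, and to an outgoing state as
$t\to-\infty$. This proves both parts of (a).

\paragraph{Proof of (b).}
Let $\Phi=\lim_{s\to+\infty}C_s\Omega$ and $\psi=\lim_{s\to-\infty}D_s\Omega$.
Fix $u>0$. For $t>2u$, integration of Eq.~(\ref{cook}) from $u$ to $t-u$ gives
$$
\|C_uD^t_u\Omega-C_{t-u}D^t_{t-u}\Omega\|\leq c\,u^{-1/2}.
$$
The operators $C_u$ and $D_{-u}$ are bounded. As $t\to\infty$, we therefore
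have, in norm,
\begin{align*}
C_uD^t_u\Omega&=C_uU(t)D_{u-t}\Omega=C_uU(t)\psi+o(1),\\
C_{t-u}D^t_{t-u}\Omega&=\alpha_t(D_{-u})C_{t-u}\Omega+o(1)
=\alpha_t(D_{-u})\Phi+o(1).
\end{align*}
The second line uses the commutator bound in Eq.~(\ref{cook}). Applying
Eq.~(\ref{norms}) to $L-C_u$ and $M-D_{-u}$, we find
$$
\limsup_{t\to\infty}\|LU(t)\psi-\alpha_t(M)\Phi\|
\leq\|(L-C_u)\Omega\|+\|(M-D_{-u})\Omega\|+c\,u^{-1/2}.
$$
The limit $u\to\infty$ gives (b).

\paragraph{Proof of (c).}
Keep $\Phi$ as above, and let $\chi=\lim_{s\to+\infty}D_s\Omega$. The vector
$\Xi_t=\lim_{s\to+\infty}C_sD^t_s\Omega$ belongs to $\Hout$. By
Eq.~(\ref{cook}), for $t>0$ it lies within $c\,u^{-1/2}$ of
$$
C_{t+u}D^t_{t+u}\Omega=\alpha_t(D_u)\Phi+o(1).
$$
Equation (\ref{norms}) then gives
$\limsup_{t\to\infty}\|\alpha_t(M)\Phi-\Xi_t\|
\leq\|(M-D_u)\Omega\|+c\,u^{-1/2}$.
The limit $u\to\infty$ gives (c), and completes the proof for massive theories.

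\paragraph{The electromagnetic field.}
Here the local algebras are generated by the exponentials of the smeared field
strength, whose components obey the wave equation. Let $\theta(x^0)$ be a
smooth step from $0$ to $1$ within $|x^0|<1$, and let $\mathsf G$ be the
difference of the retarded and advanced Green operators. A smeared field is
unchanged when its test function $f$ is replaced by
$\Box(\theta\,\mathsf Gf)$. By Huygens' principle, the new function is
supported where the light cones through the support of $f$ meet the slab
$|x^0|\leq1$. It follows that, for any local $L$ and any $r$, the operator
$\alpha_t(L)$ is $r$-remote when $|t|$ is large.

Let $A_t\in\mathcal B_r$ be any family of contractions. Each local operator
commutes with $\alpha_{-t}(A_t)$ for large $|t|$. By irreducibility, all weak
cluster points of $\alpha_{-t}(A_t)$, as $|t|\to\infty$, are multiples of $I$.
Its expectations in a given unit vector and in $\Omega$ thus differ by a
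quantity that tends to zero. Since the family is arbitrary, (a) follows.

For (b), take $\Phi=L'\Omega$ and $\psi=M'\Omega$, with $L',M'$ local. For
large $t$ we have $[L',\alpha_t(M')]=0$, so
$$
LU(t)\psi-\alpha_t(M)\Phi=(L-L')U(t)\psi-\alpha_t(M-M')\Phi ,
$$
and Eq.~(\ref{norms}) applies. Property (c) is trivial. This completes the
proof of Theorem~\ref{rep}. \qed

\section{Weakening the assumptions of Corollary \ref{main}}

\paragraph{Thermal states in place of particles.}
A stationary state $\varphi$ on $\mathfrak A$ is a KMS state at inverse
temperature $0<\beta<\infty$ if, for all $A,B\in\mathfrak A$, the functions
$\varphi(A\alpha_t(B))$ and $\varphi(\alpha_t(B)A)$ are the two boundary values
of a bounded continuous function on the strip
$0\leq\operatorname{Im}z\leq\beta$, analytic in its interior. The existence of
such states has been derived from nuclearity conditions \cite{BJ}, and the
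simplicity of $\mathfrak A$ from standard axioms \cite{Borchers}. We take both
as hypotheses.

\begin{theorem}\label{thermal}
Suppose that $\mathfrak A$ is simple and has a KMS state. If $\eta=0$, the only
$A\in\mathfrak A$ with $0\leq A\leq E$ is $A=0$. In particular, $E$ is not
quasi-local unless it vanishes.
\end{theorem}
\begin{proof}
We recall why $\varphi$ is faithful. The set
$\mathcal N=\{B:\varphi(B^\dagger B)=0\}$ is a closed left ideal, invariant
under $\alpha_t$. If $B\in\mathcal N$, then $\varphi(X\alpha_t(B))=0$ for all
$X\in\mathfrak A$ and all $t$, so the KMS condition gives $\varphi(BX)=0$.
Applying this to $X^\dagger B^\dagger B\in\mathcal N$ shows that
$BX\in\mathcal N$. Thus $\mathcal N$ is a proper two-sided ideal, and
$\mathcal N=\{0\}$.

The derivation of Eq.~(\ref{average}) did not use repeatability. That
inequality remains true with $A$ in place of $E$, and it is then an inequality
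in $\mathfrak A$. Applying $\varphi$ gives $\varphi(A)\leq1/n+\delta$ for all
$n$ and $\delta$. Hence $\varphi(A)=0$, and $A=0$.
\end{proof}

\paragraph{Discrete time, transients and approximate covariance.}
The defect (\ref{defect}) vanishes as soon as the error tends to zero along one
sequence of times $s\to\infty$. For a consistent family, this includes
covariance under multiples of a fixed bin width, and covariance after a
transient $t_0$, provided that $\Delta\subset(t_0,T]$. It also includes the
condition of Ref.~\cite{AS} that the error for $\Delta=(0,\tau]$ has vanishing
long-time average whenever $\tau>\tau_0$. Our proofs use $\eta$ only through
Eq.~(\ref{average}), which passes from an effect to any smaller one. In the
last case, the conclusions for $\eta=0$ therefore hold for every bounded Borel
set of detection times.

\paragraph{Sublinear growth.}
Suppose that Eq.~(\ref{cc}) holds, but that normalization is weakened to
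$\Pi_T((0,T])\leq C(T)I$ with $C(T)/T\to0$, as in Ref.~\cite{AS}. Then
$n^{-1}\sum_{k=0}^{n-1}\alpha_{kT}(E)\leq n^{-1}C(nT)I$, which tends to zero.
This replaces Eq.~(\ref{average}) in the proof of Theorem~\ref{thermal}, so
that theorem persists. We do not claim Eq.~(\ref{maximal}) in this case,
because the times in Eq.~(\ref{repeat}) may be too sparse.

\end{document}
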